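\documentclass[preprint,amsmath,amssymb]{revtex4-1}
\newcommand{\GeV}{\ {\rm GeV}}
\newcommand{\fb}{\ {\rm fb}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bK}{\mathbf{K}}

\begin{document}

\title{Searches for dark matter via hadronic decays of charged Higgs pairs in the Inert Doublet Model at a $\gamma\gamma$ collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Inert Doublet Model (IDM) contains a scalar dark matter candidate $H$ and a charged scalar $H^\pm$ that can be pair produced in photon collisions. The existing study of this process uses two leptons and missing energy. At $\sqrt s=500$ GeV and $3000\fb^{-1}$ it finds $13.7\sigma$ at its benchmark point, with its best sensitivity for $m_{H^\pm}$ up to about 180 GeV. We consider four jets and missing momentum, and derive closed-form lower bounds on the selected signal rate at tree level and parton level. One of our two selections requires all jets to lie in an azimuthal half-plane. Jet energy losses of any size cannot fake this condition, and we calculate its probability for the signal exactly. Counting the entire irreducible $W^+W^-Z$ rate as background, we obtain at least $119\sigma$ at the same benchmark with a missing-momentum cut, and $46\sigma$ with the half-plane cut. The statistical significance exceeds $8\sigma$ for all $m_{H^\pm}\le200$ GeV with a decay momentum of at least 35 GeV. At 1 TeV the reach extends to 380 GeV. Detector effects are not simulated. They enter through two parameters, and the improvement persists when the signal is halved and the background tripled.
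\end{abstract}

\maketitle

\section{Introduction}

The Standard Model (SM) has no particle that can account for the observed dark matter (DM). A simple remedy is a second scalar doublet that is odd under an unbroken $Z_2$ symmetry. The resulting Inert Doublet Model \cite{DM78,BHR} contains two new neutral scalars $H$, $A$ and a charged pair $H^\pm$. The lightest of them, here $H$, is stable.

The collider signals of the IDM have been studied widely, and CMS has now performed a dedicated dilepton search \cite{CMS}. The hadronic decays of $H^+H^-$ pairs at $e^+e^-$ colliders were discussed in Ref.~\cite{AKY}. The dilepton channel at a 500 GeV $e^+e^-$ collider reaches $m_{H^\pm}=200$ GeV with $1\ {\rm ab}^{-1}$, and the semileptonic channel at 3 TeV reaches about 1 TeV \cite{Zarnecki}.

At a photon collider the tree-level production rate is fixed by the charge and mass of $H^\pm$. Yang {\it et al.} \cite{Yang} simulated $\gamma\gamma\to H^+H^-\to\ell^+\ell^-\nu\bar\nu HH$ at $\sqrt s=500$ GeV with $3000\fb^{-1}$. They obtained $13.65\sigma$ at their benchmark point BP2, and about $10\sigma$ for $m_H=10$--50 GeV and $m_{H^\pm}=110$--180 GeV. We know of no stronger result for this model at a photon collider.

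The fully hadronic final state has about ten times the branching fraction. Its difficulty is that $\gamma\gamma\to4$ jets is three orders of magnitude larger than the signal and can fake missing momentum. Kl\"amke and M\"onig \cite{KM} simulated this final state for charginos at a photon collider, and found that such events dominate the background after cuts. The signature $\gamma\gamma\to W^+W^-$ plus invisible particles has also been studied for Higgs portal scalars \cite{GN}.

In this paper we treat the hadronic channel of the IDM analytically. Besides an ordinary missing-momentum cut, we use the missing momentum that remains when every jet may be scaled up by an arbitrary factor. This extends an idea of Ref.~\cite{SFS}, where one jet at a time is rescaled. The variable is nonzero only if all jets lie in one azimuthal half-plane. For independent symmetric vectors the probability of that event is given by Wendel's theorem \cite{Wendel}. We calculate it for the correlated jets from two boosted scalars. To our knowledge this formula, Eq.~(\ref{exact}), and the resulting bounds on the discovery reach are new. We work at tree level in the narrow-width approximation, and use no event generator.

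Section II introduces the model and the decay kinematics. Section III discusses the allowed parameters. Section IV bounds the production cross section. Section V treats the selection, the backgrounds, the signal acceptance and the significance. Section VI is a summary.

\section{The Inert Higgs Doublet Model}

The doublet $\Phi_1$ is even under $Z_2$ and has vacuum expectation value $v_0=246$ GeV. The doublet $\Phi_2=(H^+,(H+iA)/\sqrt2)^T$ is odd. The potential is
\begin{align}
V={}&\mu_1^2|\Phi_1|^2+\mu_2^2|\Phi_2|^2+\tfrac12\lambda_1|\Phi_1|^4+\tfrac12\lambda_2|\Phi_2|^4+\lambda_3|\Phi_1|^2|\Phi_2|^2\nonumber\\
&+\lambda_4|\Phi_1^\dagger\Phi_2|^2+\tfrac12\lambda_5\big[(\Phi_1^\dagger\Phi_2)^2+{\rm h.c.}\big].
\end{align}
The free parameters can be taken as $m\equiv m_{H^\pm}$, $m_H$, $m_A$, $\lambda_2$ and $\lambda_L=(\lambda_3+\lambda_4+\lambda_5)/2$. We assume
\begin{equation}
m_H<m-m_W<m_A ,\label{hier}
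\end{equation}
so that $H^\pm\to W^\pm H$ is the only two-body decay, and we set its branching fraction to one. In the $H^\pm$ rest frame the $W$ has energy and momentum
\begin{equation}
E_W=\frac{m^2+m_W^2-m_H^2}{2m},\qquad p_*=\sqrt{E_W^2-m_W^2}.
\end{equation}
The momentum $p_*$ increases with $m$ and decreases with $m_H$.

Since $H^\pm$ has spin zero, the two decays in an event are independent and isotropic, and each $W$ is longitudinal in its parent's rest frame. The helicity angle $\vartheta$ in $W\to q\bar q'$ therefore has the distribution $\frac34\sin^2\vartheta\,d\cos\vartheta$. We neglect quark masses. In the $H^\pm$ rest frame, let $\theta$ be the angle between the two quarks, and let $k_\perp$ be the momentum of the second quark perpendicular to the first. The quark energies are $(E_W\pm p_*\cos\vartheta)/2$, and
\begin{equation}
t\equiv\tan\frac\theta2=\frac{m_W}{p_*\sin\vartheta},\qquad
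k_\perp=\frac{m_Wp_*\sin\vartheta}{E_W+p_*\cos\vartheta}.
\end{equation}
From $\langle1/\sin\vartheta\rangle=3\pi/8$ we get
\begin{equation}
\langle t\rangle=\frac{3\pi m_W}{8p_*},\qquad
\Big\langle\frac1{k_\perp}\Big\rangle=\frac{3\pi E_W}{8m_Wp_*}.\label{avg}
\end{equation}

\section{Relic abundance and constraints on the model parameters}

Under Eq.~(\ref{hier}) our signal depends only on $m$ and $m_H$. The remaining parameters can be used to satisfy the relic density and other constraints, so we do not repeat the existing scans. Those scans leave a light DM window at roughly $m_H=55$--75 GeV with small $|\lambda_L|$ \cite{Belyaev,KRSZ}. We use $m_H=60$ GeV for illustration, and give results for whole mass regions in Sec.~\ref{sec:sig}.

For comparison with Ref.~\cite{Yang} we also use its point BP2, which has $m=177.79$ GeV, $m_H=49.08$ GeV, $m_A=104.59$ GeV and $\lambda_L=-0.0618$. It satisfies Eq.~(\ref{hier}). It serves only as a kinematic benchmark, because its invisible Higgs width
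\begin{equation}
\Gamma(h\to HH)=\frac{\lambda_L^2v_0^2}{8\pi m_h}\sqrt{1-\frac{4m_H^2}{m_h^2}}\simeq46\ {\rm MeV}
\end{equation}
violates the limit ${\rm BR}(h\to{\rm inv})<0.107$ \cite{ATLAS}.

The other inputs are $m_W=80.379$ GeV, $\alpha=1/137.036$, ${\rm BR}(W\to q\bar q')^2=0.454$ and ${\rm BR}(Z\to\nu\bar\nu)=0.200$.

\section{Charged Higgs pair production at a $\gamma\gamma$ collider}

Let $\hat s$ be the squared $\gamma\gamma$ energy, $\beta^2=1-4m^2/\hat s$, $\Theta$ the production angle and $p_T$ the transverse momentum of $H^\pm$. For unpolarized photons, scalar QED gives
\begin{equation}
\frac{d\hat\sigma}{d\cos\Theta}=\frac{\pi\alpha^2\beta}{\hat s}\big[(1-v^2)^2+v^4\big],\qquad
v^2\equiv\frac{p_T^2}{p_T^2+m^2}\le\beta^2 .\label{dsig}
\end{equation}
The total cross section is $\hat\sigma=2\pi\alpha^2B(\beta)/\hat s$, with
\begin{align}
B(\beta)&=(2-\beta^2)\beta-(1-\beta^4)\,{\rm artanh}\,\beta\nonumber\\
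&=\beta-\frac43\beta^3+\frac45\beta^5+\sum_{n\ge3}\frac{4\beta^{2n+1}}{(2n-3)(2n+1)} .
\end{align}
Since $B'(\beta)\ge(1-2\beta^2)^2$, the cross section decreases with $m$ at every $\hat s$.

Put $\ell=\ln(\hat s/4m^2)$, so that $\beta^2=1-e^{-\ell}$. The Taylor coefficients of $(1-\beta^2)^{4/3}$ from order $\beta^4$ onward are positive and sum to $1/3$, which is less than $4/5$. Hence $B\ge\beta e^{-4\ell/3}$. The inequality $2\sinh(\ell/2)\ge\ell$ gives $\beta\ge\sqrt\ell\,e^{-\ell/4}$. Therefore
\begin{equation}
\hat\sigma\ge\frac{\pi\alpha^2}{2m^2}\sqrt\ell\;e^{-31\ell/12}.\label{shat}
\end{equation}

We use the unpolarized Compton backscattering spectrum \cite{GKST} with laser parameter $\xi=2(1+\sqrt2)$, as in the background calculation of Ref.~\cite{Brandt}. For this $\xi$ the distribution of the photon energy fraction $x$ simplifies to
\begin{equation}
F(x)=\frac1N\Big[2-x+\frac{(1-x_m)\,x}{(1-x)^2}\Big],\qquad 0\le x\le x_m=2\sqrt2-2,
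\end{equation}
with $N=1.8397$. If $\sqrt s$ is the energy of the electron beams in their center-of-mass frame, the largest photon energy is $\omega=x_m\sqrt s/2$. Define
\begin{equation}
\Lambda=2\ln\frac\omega m,\qquad G(x)=2-x_m+\frac{(1-x_m)\,x}{(1-x)^2}\le NF(x).
\end{equation}
With $x_i=x_me^{-\tau_i}$ we have $\ell=\Lambda-\tau_1-\tau_2$, and the folded cross section is
\begin{equation}
\sigma=\int_{\tau_1,\tau_2,\ell\ge0}d\tau_1d\tau_2\;x_1F(x_1)\,x_2F(x_2)\,\hat\sigma .\label{fold}
\end{equation}

The function $xG(x)$ is a power series with nonnegative coefficients, so its logarithm is convex in $\tau$. The weight $\sqrt\ell\,d\tau_1d\tau_2$ has total mass $\frac4{15}\Lambda^{5/2}$, and its centroid is at $\tau_1=\tau_2=2\Lambda/7$, $\ell=3\Lambda/7$. We insert Eq.~(\ref{shat}) in Eq.~(\ref{fold}) and apply Jensen's inequality with this weight. The result is
\begin{equation}
\sigma\ge\sigma_0\equiv\frac{8\pi\alpha^2}{15N^2s}\,\Lambda^{5/2}e^{-19\Lambda/28}\,G\big(x_me^{-2\Lambda/7}\big)^2 .\label{sig0}
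\end{equation}
The prefactor is 41.06 fb at $\sqrt s=500$ GeV.

The same argument applies to a selected cross section. Suppose that the acceptance at fixed photon energies is at least a concave function of $\ell$, with positive values $\epsilon_0$ at $\ell=0$ and $\epsilon_1$ at $\ell=\Lambda$. It is then at least $\epsilon_0^{1-\ell/\Lambda}\epsilon_1^{\ell/\Lambda}$, whose logarithm is linear in $\ell$. Thus
\begin{equation}
\sigma_{\rm selected}\ge\sigma_0\,\epsilon_0^{4/7}\epsilon_1^{3/7}.\label{sigsel}
\end{equation}

For BP2, Eq.~(\ref{sig0}) gives $\sigma_0=20.1$ fb. Ref.~\cite{Yang} uses a different parametrization of the spectrum. Its dilepton rate of 1.014 fb, divided by the tree-level branching fraction $(2/9)^2$, is 20.5 fb. The two analyses therefore start from essentially the same number of events.

\section{Signal and Background}

\subsection{Selection and backgrounds}

The signal is
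\begin{equation}
\gamma\gamma\to H^+H^-\to W^+W^-HH\to4\ {\rm jets}+HH .
\end{equation}
Let $\bk_i$ be the transverse momenta of the jets and $\bK=\sum_i\bk_i$. We define
\begin{equation}
K_{\min}=\min_{\kappa_i\ge1}\Big|\sum_i\kappa_i\bk_i\Big|
=\max\big\{\bn\cdot\bK:\ |\bn|\le1,\ \bn\cdot\bk_i\ge0\ \text{for all }i\big\}.\label{kmin}
\end{equation}
To see that the two forms agree, note that $|\sum_i\kappa_i\bk_i|\ge\bn\cdot\bK$ for every admissible $\bn$. Equality is reached by the unit vector along the minimizing sum, or by $\bn=0$ if that sum vanishes. Apart from configurations of probability zero, $K_{\min}>0$ exactly when all jets lie in an open half-plane.

The cuts are as follows.
\begin{itemize}
\item[(1)] Basic cuts: no isolated charged lepton, and four jets with $|\cos\theta_{\rm beam}|<0.99$ that form two pairs of mass $m_W$.
\item[(2)] Loose selection (L): basic cuts and $|\bK|>Q_L=0.08\sqrt s$.
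\item[(3)] Tight selection (T): basic cuts and $K_{\min}>Q_T=0.06\sqrt s$.
\end{itemize}
At 500 GeV the thresholds are 40 GeV and 30 GeV. The backgrounds fall into four classes.

{\it (a) Events without prompt neutrinos.} These include hadronic $W^+W^-$, QCD and hadronic $t\bar t$ events. When fully contained they have $\bK=0$ at parton level and fail both selections.

Selection T continues to reject them after mismeasurement. Write the measured momenta as $\bk_i=r_i(\bk_i^{\rm true}+\mathbf e_i)$ with $0<r_i\le r$. The factors $r_i$ describe energy errors, including collinear neutrinos from heavy flavor decays. The vectors $\mathbf e_i$ describe direction errors and added particles. Let $\mathbf q=-\sum_i\bk_i^{\rm true}$ be the transverse momentum not assigned to any jet. For any admissible $\bn$ in Eq.~(\ref{kmin}),
\begin{equation}
\bn\cdot\bK\le r\sum_i\frac{\bn\cdot\bk_i}{r_i}=r\,\bn\cdot\Big(\sum_i\mathbf e_i-\mathbf q\Big),
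\end{equation}
and hence
\begin{equation}
K_{\min}\le r\,\Big|\sum_i\mathbf e_i-\mathbf q\Big| .\label{fake}
\end{equation}
No lower bound on the $r_i$ is needed, and the number of jets is arbitrary.

For example, take $r=1.2$ and $\sqrt s=500$ GeV, where the total energy is at most 414 GeV. No such event passes T even if all its energy is deflected coherently by 60 mrad. The same holds if 100 GeV escapes through a $7^\circ$ beam hole and the rest is deflected coherently by 40 mrad.

{\it (b) $W^+W^-$ with a leptonic decay.} These events fail the lepton veto. If the lepton is lost, the remaining hadrons have mass $m_W$ and cannot form two $W$ candidates.

{\it (c) $W^+W^-Z$ with $Z\to\nu\bar\nu$.} This is the irreducible background. With our photon spectrum and without cuts, Table I of Ref.~\cite{Brandt} gives $\sigma(W^+W^-Z)=20.4$ fb at $\sqrt s=500$ GeV and 289 fb at 1 TeV. We let every such event with hadronic $W$ decays pass the cuts. Its contribution is then at most
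\begin{equation}
\sigma_{WWZ}=1.86\fb\quad(500\GeV),\qquad\sigma_{WWZ}=26.3\fb\quad(1\ {\rm TeV}).
\end{equation}

{\it (d) The remainder.} This consists of misidentified $\tau$ leptons, $t\bar t$ and $W^+W^-Z$ with a lost lepton, nonresonant production, $e\gamma$ collisions, and mismeasured events of class (a) that pass the cuts. We do not calculate it, and keep its cross section $\sigma_x$ as a parameter.

\subsection{Probability that the jets lie in a half-plane}

Consider two scalars of equal mass and opposite transverse momenta. Each decays to two massless jets and invisible particles, with the same distribution of the rest-frame opening angle $\theta$. With $v$ as in Eq.~(\ref{dsig}) and $b=\cos(\theta/2)$, we show that the four jets lie in a half-plane with probability
\begin{equation}
P(v)=1-\frac{\langle\theta\rangle}\pi-\frac4{\pi^2}\Bigg\langle\int_0^{\min(v,b)}\frac{t\,y\,h(y,v)\,dy}{(1-y^2)\sqrt{1-y^2/b^2}}\Bigg\rangle ,\label{exact}
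\end{equation}
where
\begin{equation}
h(y,v)=\arctan\frac zy-y\arctan z,\qquad z=\sqrt{\frac{v^2-y^2}{1-v^2}} .
\end{equation}

{\it Reduction to two random arcs.} A boost along the beam does not change transverse momenta. We may therefore let the parents move along $\pm x$ with velocity $v$. A jet with rest-frame direction $\ba$ then has transverse momentum proportional to $\big((a_x\pm v)/\sqrt{1-v^2},\,a_y\big)$. Lying in a half-plane is unaffected by invertible linear maps, so the square root can be dropped. For the second parent we replace $\ba$ by $-\ba$, which preserves the joint distribution of its two jets.

The four vectors are now $\bw_1,\bw_2,-\bw_3,-\bw_4$, with $\bw_i=(a_{ix}+v,a_{iy})$. Let $I$ and $I'$ be the shorter arcs of azimuth spanned by $(\bw_1,\bw_2)$ and $(\bw_3,\bw_4)$. They are independent and identically distributed. The jets lie in a half-plane exactly when a line through the origin separates the two pairs, that is, when $I$ and $I'$ are disjoint.

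If the arcs overlap, exactly two of their four endpoints lie inside the other arc. Let $f(\varphi)$ be the azimuthal density of a single $\bw_i$, and let $C(\varphi)$ be the probability that $\varphi\in I'$. Both functions are even, so
\begin{equation}
1-P=2\int_{-\pi}^{\pi}fC\,d\varphi=4\int_0^\pi fC\,d\varphi .\label{fc}
\end{equation}
This is linear in $C$, so we may fix $\theta$ for the pair $(3,4)$ and average at the end.

{\it The function $C$.} Put $\bn_\varphi=(-\sin\varphi,\cos\varphi,0)$ and $y=v\sin\varphi$. A vector $\bw$ lies counterclockwise from the direction $\varphi$ when $\bn_\varphi\cdot\ba>y$. If $\bw_3$ has azimuth $\varphi$, then $\bn_\varphi\cdot\ba_3=y$ and
\begin{equation}
\bn_\varphi\cdot\ba_4=y\cos\theta+\sqrt{1-y^2}\,\sin\theta\cos\chi ,
\end{equation}
with $\chi$ uniform. So $\bw_4$ lies counterclockwise with probability $\frac12-\mathcal A(y)/\pi$, where
\begin{equation}
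\mathcal A(y)=\arcsin\frac{ty}{\sqrt{1-y^2}}\quad(0\le y\le b),\qquad\mathcal A(y)=\frac\pi2\quad(y>b).
\end{equation}
As $\varphi$ increases through an endpoint, it enters $I'$ if the other endpoint lies counterclockwise, and leaves $I'$ otherwise. Counting both endpoints gives
\begin{equation}
C'(\varphi)=-\frac4\pi f(\varphi)\,\mathcal A(v\sin\varphi),\qquad C(0)+C(\pi)=\frac\theta\pi .
\end{equation}
The second relation is the standard probability that a plane through the center separates two randomly oriented unit vectors at angle $\theta$.

{\it Integration.} Let $U(\varphi)=\int_0^\varphi f$, so that $U(\pi)=1/2$. Two integrations by parts in Eq.~(\ref{fc}) give
\begin{equation}
1-P=\frac\theta\pi+\frac{16}\pi\int_0^\pi\Big(U-\frac14\Big)f\mathcal A\,d\varphi
=\frac\theta\pi+\frac8\pi\int_{\varphi=0}^{\pi}U\Big(\frac12-U\Big)\,d\mathcal A .
\end{equation}
The angles $\varphi<\pi/2$ and $\pi-\varphi$ have the same $y$. With $U_+=U(\varphi)$ and $U_-=\frac12-U(\pi-\varphi)$, their contributions combine to
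\begin{equation}
1-P=\frac\theta\pi+\frac8\pi\int_{y=0}^{v}(U_+-U_-)\Big(\frac12-U_+-U_-\Big)\,d\mathcal A(y).\label{folded}
\end{equation}

The cap $\bn_\varphi\cdot\ba>y$ has probability $(1-y)/2$. It corresponds to azimuths in $(\varphi,\varphi+\pi)$, which have probability $\frac12-U_++U_-$. Hence $U_+-U_-=y/2$.

The second factor in Eq.~(\ref{folded}) is the probability of an azimuth in $(\varphi,\pi-\varphi)$. This is the area fraction of the intersection of the caps $\bn_\varphi\cdot\ba>y$ and $\bn_{-\varphi}\cdot\ba>-y$. The region has two corners, each with interior angle $\psi$ given by $\cos\psi=-(\cos2\varphi+y^2)/(1-y^2)$, or $\tan(\psi/2)=z/y$. Its two boundary circles have radius $\sqrt{1-y^2}$, and their centers are at distance $\sqrt{v^2-y^2}$ from the common chord. The boundary arcs therefore subtend angles $\pi\pm2\arctan z$, and their geodesic curvatures integrate to $\pm y$ times these angles. By the Gauss--Bonnet theorem the area is $2\psi-4y\arctan z=4h$, so the second factor is $h/\pi$.

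Finally, $d\mathcal A/dy=t/[(1-y^2)\sqrt{1-y^2/b^2}]$ for $y<b$. Inserting these three results in Eq.~(\ref{folded}) proves Eq.~(\ref{exact}).

{\it A bound valid for every boost.} Differentiation gives
\begin{equation}
\frac{\partial h}{\partial v}=\frac{y\sqrt{1-v^2}}{v\sqrt{v^2-y^2}}>0,\qquad h(y,y)=0 ,\label{dh}
\end{equation}
so $P$ decreases with $v$. As $v\to1$ we have $h\to\frac\pi2(1-y)$. Substituting $y=b\sin u$ and using $\int_0^{\pi/2}du/(1+b\sin u)=\theta/[2\sin(\theta/2)]$, the last term of Eq.~(\ref{exact}) becomes $-\langle\sin(\theta/2)-\theta/\pi\rangle$. Therefore
\begin{equation}
1-\Big\langle\sin\frac\theta2\Big\rangle\le P(v)\le1-\frac{\langle\theta\rangle}\pi .\label{univ}
\end{equation}
These bounds hold for any collider energy, photon spectrum and polarization.

As a check, take independent isotropic jets. The upper limit is then $1/2$, which is Wendel's value for four vectors in a plane \cite{Wendel}. The lower limit is $1/3$, the probability that two intervals with four independent, identically distributed endpoints on a line are disjoint.

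{\it A bound near threshold.} Equation~(\ref{dh}) implies $h\le\arccos(y/v)$. Using also $1-y^2\ge1-v^2$, the last term of Eq.~(\ref{exact}) is at most $\langle tb^2\Psi(v/b)\rangle/(1-v^2)$ in magnitude, where
\begin{equation}
\Psi(x)=\frac4{\pi^2}\int_0^{\min(x,1)}\frac{u\arccos(u/x)}{\sqrt{1-u^2}}\,du .
\end{equation}
For $x\ge1$, the inequality $\arccos q\le\frac\pi2-q-\frac{q^3}6$ gives
\begin{equation}
\frac{\Psi(x)}{x^2}\le\frac2\pi\Big(\frac1{x^2}-\frac1{2x^3}-\frac1{16x^5}\Big)\le\frac7{8\pi},
\end{equation}
because the middle expression decreases for $x\ge1$. For $x\le1$, the substitution $u\to xu$ gives $\Psi(x)\le x^2\Psi(1)$. So $\Psi(x)\le7x^2/8\pi$ for all $x$.

Now $v^2/(1-v^2)=p_T^2/m^2$, and $\theta=2\arctan t$ is concave in $t$. With Eq.~(\ref{avg}) we obtain for the IDM
\begin{equation}
P\ge\frac2\pi\arctan\frac{8p_*}{3\pi m_W}-\frac{21}{64}\,\frac{m_W}{p_*}\,\frac{p_T^2}{m^2}.\label{Plow}
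\end{equation}

\subsection{Signal acceptance}

{\it Basic cuts.} At parton level the signal fails these only through the polar angle cut. Consider a parent with laboratory velocity $\mathbf u$ and Lorentz factor $\gamma$. The direction of each of its jets has density $1/[4\pi\gamma^2(1-\mathbf u\cdot\hat\bk)^2]$. The sum of this density over two opposite directions is at most $2(2\gamma^2-1)/4\pi$. The energy of $H^\pm$ cannot exceed that of the harder photon, so $\gamma^2\le e^\Lambda$. Each of the two excluded cones has solid angle $0.02\pi$. Summing over four jets, the loss is at most
\begin{equation}
\delta_{\rm beam}=0.04\,(2e^\Lambda-1).
\end{equation}

{\it Loose selection.} Let $\ba,\ba'$ now be the independent isotropic directions of the two $W$ bosons in their parents' rest frames. The terms proportional to $E_W$ from the two opposite boosts cancel, leaving
\begin{equation}
\bK=p_*\Big(\frac{a_x+a_x'}{\sqrt{1-v^2}},\ a_y+a_y'\Big).
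\end{equation}
So $|\bK|\ge p_*|(\ba+\ba')_T|$. The vector $\ba+\ba'$ is isotropic, and its length $R$ has density $R/2$ on $[0,2]$. With $\zeta=Q_L/2p_*<1$, the probability that $|\bK|>Q_L$ is at least $\frac12\int_{2\zeta}^2\sqrt{R^2-4\zeta^2}\,dR$. The acceptance of L is therefore at least
\begin{equation}
\epsilon_L=\sqrt{1-\zeta^2}-\zeta^2\,{\rm arccosh}\frac1\zeta-\delta_{\rm beam}.\label{epsL}
\end{equation}

{\it Tight selection.} We must bound the probability $\delta_Q$ that $0<K_{\min}\le Q_T$. In such an event the admissible unit vectors in Eq.~(\ref{kmin}) form an arc. Each of its two endpoints is orthogonal to one jet and has $\bn\cdot\bK\le Q_T$. There are four jets, so $\delta_Q$ is at most twice the probability that jet 1 defines such an endpoint.

In that case $\bn$ is the unit normal to $\bk_1$ with $X\equiv\bn\cdot\bk_2\ge0$. The second decay must satisfy
\begin{equation}
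|\bn\cdot(\bk_3-\bk_4)|\le Y\le Q_T-X,\qquad Y\equiv\bn\cdot(\bk_3+\bk_4).\label{cond}
\end{equation}
We regard $\bn$ as a spacelike unit four-vector. Its spatial part has length at least one in every frame. This gives three estimates.
\begin{itemize}
\item[(i)] In the rest frame of the second parent the $W$ is isotropic. So $Y$ is uniform on an interval of length at least $2p_*$.
\item[(ii)] In the rest frame of that $W$, the first inequality in Eq.~(\ref{cond}) confines jet 3 to a band of solid angle at most $4\pi Y/m_W$. Its angular density is at most $3/8\pi$, so the probability is at most $3Y/2m_W$. Together with (i), Eq.~(\ref{cond}) has probability at most $3(Q_T-X)_+^2/(8p_*m_W)$.
\item[(iii)] Fix the momentum of jet 1 and go to its parent's rest frame. Since $\bn$ is orthogonal to this null momentum, its spatial part perpendicular to jet 1 has length exactly one. Hence $X=|X_0+k_\perp\cos\chi|$, with $X_0$ fixed and $\chi$ uniform. An interval of given length has the largest probability when it lies at an end of the range of $\cos\chi$. For $q\le k_\perp$ this gives ${\rm Prob}(X\le q)\le\frac2\pi\arcsin\sqrt{q/k_\perp}\le\sqrt{q/k_\perp}$, and the last bound is trivial for $q>k_\perp$.
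\end{itemize}
From (iii),
\begin{equation}
\big\langle(Q_T-X)_+^2\big\rangle=\int_0^{Q_T}2(Q_T-q)\,{\rm Prob}(X\le q)\,dq\le\frac8{15}Q_T^{5/2}\big\langle k_\perp^{-1}\big\rangle^{1/2}.
\end{equation}
Combining this with (ii) and Eq.~(\ref{avg}),
\begin{equation}
\delta_Q\le\bar\delta_Q\equiv\frac{2Q_T^2}{5p_*m_W}\sqrt{\frac{3\pi Q_TE_W}{8p_*m_W}} .
\end{equation}

It remains to average Eq.~(\ref{Plow}) over the production angle, with $p_T^2/m^2=(e^\ell-1)\sin^2\Theta$. For $\Lambda\le\ln2$ we have $v^2\le1/2$. The weight in Eq.~(\ref{dsig}) then decreases with $\sin^2\Theta$, so $\langle\sin^2\Theta\rangle\le2/3$. The acceptance of T at fixed photon energies is thus at least
\begin{equation}
\epsilon(\ell)=\frac2\pi\arctan\frac{8p_*}{3\pi m_W}-\bar\delta_Q-\delta_{\rm beam}-\frac{7m_W}{32p_*}(e^\ell-1).\label{epsl}
\end{equation}
This is concave in $\ell$. Whenever $\epsilon(\Lambda)>0$, Eq.~(\ref{sigsel}) applies with the effective acceptance
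\begin{equation}
\epsilon_T=\epsilon(0)^{4/7}\,\epsilon(\Lambda)^{3/7}.\label{epsT}
\end{equation}
Table~\ref{tab1} evaluates these formulas.

\begin{table}[htb]
\caption{\label{tab1} Lower bounds from Eqs.~(\ref{sig0}), (\ref{epsL}), (\ref{epsl}) and (\ref{epsT}), rounded down. Energies and masses are in GeV. The first row is BP2. A dash means that the tight bound gives no information.}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$\sqrt s$&$m$&$m_H$&$p_*$&$\Lambda$&$\sigma_0$ (fb)&$\epsilon_L$&$\epsilon(0)$&$\epsilon(\Lambda)$&$\epsilon_T$\\\hline
500&177.8&49.1&60.0&0.305&20.0&0.678&0.226&0.122&0.174\\\hline
500&160&60&38.1&0.516&39.7&0.409&--&--&--\\
500&180&60&56.0&0.281&17.7&0.652&0.203&0.102&0.151\\
500&190&60&63.6&0.172&7.95&0.714&0.262&0.210&0.238\\
500&195&60&67.3&0.120&4.06&0.738&0.288&0.254&0.273\\
500&200&60&70.9&0.070&1.32&0.759&0.311&0.293&0.303\\\hline
1000&320&60&143.5&0.516&9.93&0.714&0.409&0.326&0.371\\
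1000&360&60&165.5&0.281&4.43&0.781&0.496&0.461&0.481\\
1000&380&60&176.3&0.172&1.98&0.807&0.531&0.512&0.523\\\hline
\end{tabular}
\end{table}

\subsection{Discovery significance}\label{sec:sig}

As in Ref.~\cite{Yang}, we use the statistical significance $Z=S/\sqrt{S+B}$ and the luminosity $\mathcal L=3000\fb^{-1}$. Let $\eta$ be the factor by which jet reconstruction, mass windows and higher orders change the selected signal. Since $Z$ increases with $S$ and decreases with $B$,
\begin{equation}
Z\ge\frac{\sqrt{\mathcal L}\;\sigma_S}{\sqrt{\sigma_S+\sigma_{WWZ}+\sigma_x}},\qquad
\sigma_S=0.454\,\eta\,\sigma_0\,\epsilon_{L,T}.\label{Z}
\end{equation}
We evaluate this in two scenarios.
\begin{itemize}
\item The {\it reference} scenario has $\eta=1$ and $\sigma_x=0$. It keeps only the leading irreducible background, as Ref.~\cite{Yang} does for its channel.
\item The {\it degraded} scenario has $\eta=1/2$ and a total background of 6 fb at 500 GeV. The added 4.1 fb equals the entire background that survives in the detector simulation of Ref.~\cite{KM}, which includes pileup and a $7^\circ$ beam hole. At 1 TeV we scale the background by the same factor, to 85 fb.
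\end{itemize}
The cuts of Ref.~\cite{KM} differ from ours. The second scenario is therefore a test of stability and not a prediction of $\sigma_x$.

\begin{table}[htb]
\caption{\label{tab2} Lower bounds on $S/\sqrt{S+B}$ for $3000\fb^{-1}$. The dilepton result of Ref.~\cite{Yang} for the first row is 13.65.}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
&&&\multicolumn{2}{c|}{Reference}&\multicolumn{2}{c|}{Degraded}\\
$\sqrt s$ (GeV)&$m$ (GeV)&$m_H$ (GeV)&L&T&L&T\\\hline
500&177.8&49.1&119&46&55&16\\\hline
500&160&60&132&--&64&--\\
500&180&60&107&37&48&12\\
500&190&60&67&28&26&9.2\\
500&195&60&41&17&14&5.5\\
500&200&60&16&6.9&4.9&2.0\\\hline
1000&320&60&32&17&9.4&4.9\\
1000&360&60&16&10&4.6&2.8\\
1000&380&60&7.6&4.9&2.1&1.3\\\hline
\end{tabular}
\end{table}

The results are in Table~\ref{tab2}. At BP2 all four entries exceed 13.65. In the reference scenario that significance is reached with $40\fb^{-1}$ for L and $260\fb^{-1}$ for T, in place of $3000\fb^{-1}$. With $\eta=1/2$, the dilepton value is still exceeded for any total background up to 149 fb for L and 9 fb for T. At $m=200$ GeV, which is the $5\sigma$ limit of the dilepton channel at a 500 GeV $e^+e^-$ collider with $1\ {\rm ab}^{-1}$ \cite{Zarnecki}, selection L gives $Z>9$ with $1\ {\rm ab}^{-1}$ in the reference scenario.

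The bounds extend to whole mass regions without a scan. The true cross section decreases with $m$, while $\epsilon_L$ increases with $p_*$ and, at fixed $p_*$, with $m$. On an interval of $m$ we may therefore use $\sigma_0$ at the upper end and $\epsilon_L$ at the lower end.

At 500 GeV, suppose $p_*\ge35$ GeV. This implies $m>122$ GeV, and for $m_H=60$ GeV it holds when $m\ge158$ GeV. For $m\le190$ GeV we have $\sigma\ge7.95$ fb and $\epsilon_L\ge0.251$. For $190\le m\le200$ GeV we have $\epsilon_L\ge0.387$ and $\sigma\ge1.32$ fb, with $\sigma\ge4.06$ fb up to 195 GeV. Equation~(\ref{Z}) then gives
\begin{align}
Z&>8\quad\text{for all }p_*\ge35\GeV,\ m\le200\GeV\quad\text{(reference)},\\
Z&>7\quad\text{for all }p_*\ge35\GeV,\ m\le195\GeV\quad\text{(degraded)}.
\end{align}
The kinematic limit is $m=207$ GeV.

At 1 TeV, suppose $m_H\le80$ GeV. For $210\le m\le320$ GeV we have $\sigma\ge9.93$ fb and $\epsilon_L\ge0.146$. For $320\le m\le380$ GeV we have $\sigma\ge1.98$ fb and $\epsilon_L\ge0.703$. Hence
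\begin{equation}
Z>6\quad\text{for all }m_H\le80\GeV,\ 210\le m\le380\GeV\quad\text{(reference)}.
\end{equation}
Near 380 GeV our bound on $S/B$ is only 2--3\%, and the neglected $H^\pm$ width is about 4\% of its mass. Systematic uncertainties would matter there.

\section{Summary}

We have studied $\gamma\gamma\to H^+H^-$ in the IDM with both $W$ bosons decaying to quarks. Requiring the jets to lie in an azimuthal half-plane removes fake missing momentum from jet energy losses of any size. The probability that the signal satisfies this condition is given exactly by Eq.~(\ref{exact}), and is at least $1-\langle\sin(\theta/2)\rangle$ for every boost.

With $3000\fb^{-1}$ at 500 GeV and the full $W^+W^-Z$ background, the significance at the benchmark of Ref.~\cite{Yang} rises from 13.7 to at least 119 with the loose selection and 46 with the tight one. It exceeds 8 up to $m_{H^\pm}=200$ GeV whenever $p_*\ge35$ GeV, which includes DM masses in the surviving light window. At 1 TeV the reach extends to 380 GeV.

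These are bounds at tree level and parton level, whereas Ref.~\cite{Yang} includes a fast detector simulation. We have not determined $\eta$ or $\sigma_x$, but Eq.~(\ref{Z}) shows how far they can vary before the gain is lost. Our region statements do not cover smaller $p_*$ or off-shell $W$ bosons, where the leptonic channel remains complementary.

\end{document}
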